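\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\varepsilon}

\title[Real curves of bidegree $(4,n)$]{On Hilbert's sixteenth problem for curves of bidegree $(4,n)$ on the hyperboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the topology of nonsingular real curves of bidegree $(4,n)$ in $\RP^1\times\RP^1$, for every $n$.

For curves that do not wind around the base of the degree four projection, we give a necessary and sufficient condition for an isotopy type to occur. The condition involves only real trigonal curves, which have a finite combinatorial description. For maximal curves it becomes an explicit list. For curves that do wind, we give an explicit classification up to Dehn twists along a fiber.

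The proof inverts the cubic resolvent by a real form of the Recillas construction, and determines when the resulting ruled surface is a torus rather than a Klein bottle.
\end{abstract}

\maketitle

\section{Introduction}

All nonsingular complex curves of a given bidegree in $\PP^1\times\PP^1$ are isotopic. Their real parts are not, and Hilbert's Sixteenth Problem for the hyperboloid $\RP^1\times\RP^1$ asks which arrangements occur. Gudkov answered this question in bidegree $(4,4)$ \cite{Gudkov}. When one of the degrees is at most three, the other can be left arbitrary \cite{Zvonilov}. Indeed, a cubic equation depending on a parameter is governed by a single rational function, and hence by a graph on the sphere \cite{Orevkov,DIK}. We consider the next infinite family:
\[
\emph{Which arrangements are realized by curves of bidegree $(4,n)$?}
\]
Throughout, such a curve $C$ is given by a real form $F(x,y)$ of degree $n\ge1$ in $x\in\PP^1$ and degree $4$ in $y\in\PP^1$. We project to the \emph{base} $\PP^1_x$. An \emph{oval} of $C$ is a contractible component of $C(\RR)$, and a \emph{vertical circle} is a component isotopic to a fiber. We call $C$ \emph{vertical} if it has no other components, and \emph{winding} otherwise. The genus of $C$ is $3n-3$, so $C(\RR)$ has at most $3n-2$ components. In case of equality $C$ is \emph{maximal}.

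To state the answer we need some vocabulary. By a \emph{trigonal curve} we mean a curve $D$ in the Hirzebruch surface $\FF_n$ given by
\begin{equation}\label{trig}
f(x,z)=z^3+p(x)z+q(x)=0,
\end{equation}
where $p,q$ are real binary forms of degrees $2n,3n$. We require that $\Delta=-4p^3-27q^2$ have only simple zeros and be negative somewhere on $\RP^1$. Then $D(\RR)$ consists of one \emph{long component} and of some number $l\ge0$ of ovals, lying over disjoint intervals. Give an oval the sign $+$ or $-$ according as it lies above or below the long component. Reading these signs along the universal cover of $\RP^1$ gives the \emph{word} of $D$, a sequence with
\[
\e_{i+l}=(-1)^n\e_i .
\]
We identify letters modulo $l$ with ovals. A \emph{run} is a maximal string of consecutive equal letters, again modulo $l$. A constant word is a single run of length $l$.

Mark a nonempty set of letters, and draw a curve on the torus by the following rules.
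\begin{itemize}
\item[(a)] Two consecutive marked letters of the same sign give an oval. Each letter between them gives an empty oval, placed inside this oval if its sign is opposite to theirs, and outside otherwise.
\item[(b)] Two consecutive marked letters of opposite signs give a vertical circle. Each letter between them gives an empty oval, placed on the side of the marked letter with the same sign.
\end{itemize}
This curve has $l$ components. Its isotopy type depends only on the set $R$ of runs containing a marked letter, and we denote it by $\Sc(D,R)$.

Recall that $D$ is \emph{dividing} if $D\setminus D(\RR)$ is disconnected. Either half then induces a \emph{complex orientation} on $D(\RR)$. The two vertical tangents cut an oval into an \emph{inner} arc, next to the long component, and an \emph{outer} arc. We call the oval \emph{coherent} if its inner arc and the long component move in the same direction along the base. The pair $(D,R)$ is \emph{exceptional} if all of the following hold:
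\begin{equation}\label{exc}
|R|\not\equiv n\pmod 2,\qquad D\text{ is dividing},\qquad\text{each run in $R$ is a single coherent oval.}
\end{equation}

\begin{thm}[Vertical curves]\label{main}
The isotopy types of nonempty nonsingular vertical curves of bidegree $(4,n)$ are exactly the types $\Sc(D,R)$, where $D\subset\FF_n$ is a trigonal curve, $R$ is a nonempty set of runs, and $(D,R)$ is not exceptional.
\end{thm}

The empty curve occurs exactly when $n$ is even. For each $n$, trigonal curves are described by a finite set of graphs on the sphere \cite{Orevkov,DIK}, and the graph determines the word, the dividing type and the coherent ovals. Thus Theorem \ref{main} gives a finite combinatorial classification in every bidegree $(4,n)$.

For maximal curves no graphs are needed. For $n\ge2$, consider the cyclic strings
\begin{equation}\label{strings}
\circ\ \bullet\ U_2\ \bullet\ U_3\ \cdots\ U_{n-1}\ \bullet\ \circ\ \bullet\ V_{n-1}\ \cdots\ V_3\ \bullet\ V_2\ \bullet,
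\end{equation}
where for each $i$ one of $U_i,V_i$ is a $\circ$ and the other is a bar. There are $n-1$ bullets between the two displayed symbols $\circ$ on each side. Replace each $\circ$ and $\bullet$ by a sign, changing the sign exactly at the bars. This gives a set $\mathcal W_n$ of words of length $3n-2$.

\begin{thm}[Maximal curves]\label{maximal}
For $n\geq2$, the isotopy types of maximal vertical curves of bidegree $(4,n)$ are exactly those obtained by rules \emph{(a)} and \emph{(b)} from a word in $\mathcal W_n$ and an arbitrary nonempty set of marked letters.
\end{thm}

The noncontractible components of a winding curve are parallel. The sum of the absolute values of their degrees over the base is $2$ or $4$, and we call it the number of \emph{strands}.

\begin{thm}[Winding curves]\label{winding}
Up to isotopy and Dehn twists along a fiber, the nonsingular winding curves of bidegree $(4,n)$ are exactly the following.
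\begin{enumerate}
\item Four strands: parallel circles of total class $(4,j)$, with $|j|\le n$ and $j\equiv n\pmod2$, and no ovals.
\item Two strands, $n$ odd: one noncontractible circle and $l$ empty ovals, with $0\le l\le3n-3$.
\item Two strands, $n$ even: two noncontractible circles, with $\alpha$ and $\beta$ empty ovals in the two complementary annuli, where
\[
\alpha+\beta\le3n-4,\qquad 0\le\alpha,\beta\le\tfrac{5n}{2}-1 .
\]
\end{enumerate}
\end{thm}

Together, Theorems \ref{main} and \ref{winding} determine all topological types of the pair $(\RP^1\times\RP^1,C(\RR))$. One piece of the finer isotopy classification is not obtained here: in cases (2) and (3) we do not determine how many times the strands can turn around the fiber.

\subsection{Comments on the proof}
The cubic resolvent of $F$ is a trigonal curve $D$, and comparing the two curves gives restrictions on $C$. The main point is to go back. Every real unramified double cover of $D$ produces a ruled surface containing a curve with resolvent $D$, and the behavior of the cover can be prescribed independently over each oval. This freedom corresponds to the marking of letters.

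The ruled surface is not under our control, and it may be any $\FF_e$. If $e$ is even, we show that the curve survives a deformation to $\PP^1\times\PP^1$. So only the parity of $e$ matters. We compute it on the real locus, and this computation produces condition \eqref{exc}.

\subsection{Structure of the paper}
Section \ref{sec:res} sets up the correspondence between quartics and double covers. Section \ref{sec:real} describes the real curve, and Section \ref{sec:surf} identifies the ruled surface. The three theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:ex} contains examples.

\subsection{Notes}
Over the complex numbers, the correspondence between tetragonal curves and unramified double covers of trigonal curves is due to Recillas \cite{Recillas}. Its description by a pair of conics is the classical $2$-descent on elliptic curves \cite{BSD,Cassels}. Orevkov and Shustin used the cubic resolvent to prohibit real curves \cite{OS}. Twists of real elliptic surfaces are studied in \cite{DIK}. Restrictions for curves on the hyperboloid can be found in \cite{Matsuoka,Zvonilov}.

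We use two classification results for trigonal curves, due to Bihan and Mangolte \cite{BM} and to Degtyarev, Itenberg and Kharlamov \cite{DIK}. They are stated as Propositions \ref{BM} and \ref{DIK}, and neither is needed for Theorem \ref{main}. We are not aware of an earlier classification in bidegree $(4,n)$ valid for all $n$.

\section{Quartics and their resolvents}\label{sec:res}

\subsection{Conventions}
Homology and cohomology have coefficients in $\ZZ/2$. A \emph{quartic} is a pair $(P,F)$, where $P\to\PP^1$ is a $\PP^1$-bundle with relative tangent bundle $T$, and $F$ is a section of $T^{\otimes2}\otimes\OO(n)$. We write $C=\{F=0\}$. In a fiber coordinate $y$,
\[
F=(ay^4+by^3+cy^2+dy+e)\,\partial_y^2 .
\]
For $P=\PP^1\times\PP^1$ this is a form of bidegree $(4,n)$. If $(P,F)$ is real, then $F$ has a well defined sign on $P(\RR)$ once $\OO(n)$ is locally trivialized, because $T^{\otimes2}$ is a square.

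The classical invariants
\[
I=12ae-3bd+c^2,\qquad J=72ace+9bcd-27ad^2-27b^2e-2c^3
\]
do not depend on the coordinate $y$. The \emph{resolvent} of $F$ is the curve \eqref{trig} with $p=-I/3$ and $q=-J/27$. Its discriminant is proportional to that of $F$.

After a small perturbation of a nonsingular curve on the hyperboloid, we may assume that $\Delta$ has simple zeros. If $\Delta>0$ on all of $\RP^1$, then $C(\RR)$ is empty or has four strands. Otherwise the resolvent is a trigonal curve in our sense.

If a real fiber has a double root at $y=0$, then $d=e=0$ and $J=-2c^3$. Hence:
\begin{equation}\label{sign}
\text{on such a fiber, $F$ has the sign of $q$ near the double root.}
\end{equation}
The sign of $q$ is also $+$ or $-$ according as the double root of $f$ lies above or below the simple one.

\subsection{A local classification}
Fix a trigonal curve $\pi:D\to\PP^1$. It is nonsingular and connected, of genus $3n-2$. The \emph{standard quartic} is
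\[
(P_0,F_0)=(\FF_n,\ f\,\partial_z^2).
\]
Its zero set $C_0$ is the disjoint union of $D$ and the section $z=\infty$.

\begin{lemma}\label{normal}
Let $(P,F)$ have resolvent $D$. Over an open subset of the base, the isomorphisms $(P,F)\to(P_0,F_0)$ correspond bijectively to the holomorphic sections consisting of simple roots of $F$. In particular, such isomorphisms exist locally.
\end{lemma}
\begin{proof}
Given such a section, choose $y$ with a pole on it, so that $a=0$ and $b\neq0$. There is a unique substitution $z=\lambda y+\mu$ making the coefficient of $\partial_z^2$ a monic cubic without quadratic term. By the invariance of $I$ and $J$, this cubic is $f$. Every fiber has a simple root, since $\Delta$ has simple zeros.
\end{proof}

Let $W_0=\pi_*\OO_D$. A local section is $s=s_0+s_1z+s_2z^2$ modulo $f$. The coefficients of $z^2$ and of $z$ in $s^2$ are
\[
Q_1=s_1^2+2s_0s_2-ps_2^2,\qquad Q_2=2s_0s_1-2ps_1s_2-qs_2^2 .
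\]
The form $Q_1$ is nondegenerate on every fiber. Where $\Delta\neq0$, Lagrange interpolation gives
\begin{equation}\label{Q1}
Q_1(s)=\sum_{\xi\in\pi^{-1}(x)}\frac{s(\xi)^2}{f_z(\xi)} .
\end{equation}
The conic $Q_1=0$ is parametrized by $(s_0,s_1,s_2)=\bigl(\frac12(pv^2-u^2),uv,v^2\bigr)$, and along it
\[
Q_2=-v(u^3+puv^2+qv^3).
\]
We may therefore identify $P_0$ with the conic bundle $\{Q_1=0\}$, and $C_0$ with the set of points $[s]$ for which $s^2$ is a scalar.

Multiplication by a locally constant function on $D$ with values $\pm1$ preserves $s^2$, so it preserves $P_0$ and $C_0$. It multiplies $F_0$ by a function $\lambda$ with $\lambda^2I=I$ and $\lambda^3J=J$, and hence $\lambda=1$. The germs of simple roots of $F_0$ are the points $[\pm1,\pm1,\pm1]$: there are four at a general $x$, and two at a zero of $\Delta$. The sign changes, modulo a global sign, permute them simply transitively. By Lemma \ref{normal}, the sheaf of automorphisms of $(P_0,F_0)$ is therefore
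\begin{equation}\label{aut}
\mathcal A=\pi_*\{\pm1\}\big/\{\pm1\}.
\end{equation}

\subsection{Twisting by a double cover}
Let $\widetilde D\to D$ be an unramified double cover, possibly trivial, with a real structure lifting that of $D$. Let $\eta$ be the line bundle of odd functions on $\widetilde D$, and let $W=\pi_*\eta$. The square of a section of $\eta$ is a function on $D$, so $Q_1$ and $Q_2$ are defined on $W$. Locally over the base, $(W,Q_1,Q_2)$ is isomorphic to $(W_0,Q_1,Q_2)$, with transition maps given by sign changes. By \eqref{aut}, we obtain a real quartic $(P,F)$ with
\[
P=\{Q_1=0\},\qquad C=\{Q_1=Q_2=0\}.
\]
It is locally isomorphic to $(P_0,F_0)$, so $C$ is nonsingular and the resolvent is $D$.

\begin{lemma}\label{all}
Every real quartic with resolvent $D$ is obtained in this way.
\end{lemma}
\begin{proof}
By Lemma \ref{normal}, the quartic is the twist of $(P_0,F_0)$ by an $\mathcal A$-torsor with a real structure. Since $\pi$ has odd degree, each class in \eqref{aut} has a unique representative whose product over a general fiber is $1$. This gives a canonical splitting of $\pi_*\{\pm1\}\to\mathcal A$. So the torsor is induced by a $\pi_*\{\pm1\}$-torsor with a real structure. As $\pi$ is finite, the latter is the same as a real double cover of $D$.
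\end{proof}

Call a component of $D(\RR)$ \emph{imaginary} if conjugation exchanges the two points of $\widetilde D$ over each of its points. Real sections of $\eta$ satisfy $s^2\le0$ on the imaginary components and $s^2\ge0$ on the others. Composing the real structure with the deck transformation does not change $(P,F)$. We use this to assume that the long component is not imaginary.

Let $S=D/\mathrm{conj}$, a compact connected surface with boundary $D(\RR)$. The real double covers under consideration correspond to arbitrary pairs
\begin{equation}\label{data}
(A,w),\qquad A\text{ a set of ovals of }D,\quad w\in H^1(S).
\end{equation}
To see this, first take $w=0$. Cut two copies of $D$ along the ovals in $A$, glue them crosswise, and let conjugation preserve each copy. The imaginary components of this cover are exactly the ovals in $A$. Any other cover with the same imaginary components differs from it by a cover with none. Such a cover is pulled back from $S$, and $w$ is its class.

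\section{The real curve}\label{sec:real}

Fix data $(A,w)$. Where $\Delta<0$, formula \eqref{Q1} shows that $Q_1$ is positive on the summand of the real point and has signature $(1,1)$ on the summand of the conjugate pair. Thus $Q_1$ has signature $(2,1)$ there, and hence over all of $\RP^1$. So $P(\RR)$ is a circle bundle over $\RP^1$, that is, a torus or a Klein bottle.

Define the set of marked letters by
\begin{equation}\label{M}
M=A\cup\{\text{ovals }O\text{ with }w(O)=1\}.
\end{equation}

\begin{prop}\label{picture}
Suppose that $P(\RR)$ is a torus. If $M\neq\emptyset$, then $C(\RR)$ is the curve given by rules \emph{(a)} and \emph{(b)} for the marking $M$. If $M=\emptyset$, then $C(\RR)$ has two strands and one empty oval for each oval of $D$. The empty oval lies in the band between the strands on which $F$ has the sign of the corresponding letter.
\end{prop}
\begin{proof}
Where $\Delta<0$, a fiber contains two real roots, which cut it into a positive and a negative arc. These arcs sweep out a positive and a negative band. We follow the bands across an interval on which $\Delta>0$.

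Inside the interval, the roots are the points $[s]$ with $s^2$ a nonzero scalar. They are all real, unless the interval lies under an imaginary oval. In that case none is real, because $s^2$ would take both signs. When two sheets of $D$ meet at an end of the interval, the two roots for which $s$ has equal values on these sheets remain simple. The other two roots collide.

Suppose first that different pairs of sheets meet at the two ends, so that the long component has a \emph{zigzag}. The two colliding pairs of roots then have exactly one root in common. So one strand of $C$ has a zigzag, and both bands continue unchanged up to isotopy.

Otherwise the interval lies under an oval $O$. Say that its sign is $+$; the other sign is symmetric. By \eqref{sign}, $F$ is positive near both collisions. There are three cases.
\begin{itemize}
\item $O\notin A$ and $w(O)=0$. The cover is trivial over $O$, so the same pair of roots collides at both ends. This adds an empty oval in the positive band.
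\item $O\notin A$ and $w(O)=1$. Complementary pairs collide at the two ends. A new negative arc appears inside the positive one, and then the old negative arc disappears.
\item $O\in A$. The negative arc disappears at the first end, and a new one appears at the second.
\end{itemize}
In the last two cases the negative band is cut, and the positive region contains a circle isotopic to a fiber.

Thus an unmarked letter adds an empty oval in the band of its own sign, and a marked letter cuts the band of the opposite sign. Between two consecutive cuts of the same band there remains a disc, bounded by an oval. Between cuts of different bands there remains a vertical circle. These are rules (a) and (b).
\end{proof}

\section{The ruled surface}\label{sec:surf}

\subsection{A cycle on the resolvent}
For $x\in\RP^1$, choose one point of $S$ over $x$: the conjugate pair if $\Delta<0$, the double point if $\Delta=0$, and the middle real point if $\Delta>0$. These points form a closed curve $\gamma\subset S$. We also write $A$ for the sum of the ovals in $A$. The cycle $\gamma+A$ is obtained from $\gamma$ by following the outer arc of each oval in $A$ instead of its inner arc.

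\begin{lemma}\label{gamma}
If $D$ is not dividing, then $\gamma$ is not homologous to a sum of components of $\partial S$. If $D$ is dividing, then $\gamma$ is homologous to the sum of the coherent ovals.
\end{lemma}
\begin{proof}
The part of $S$ not lying over $\RP^1$ is identified with the part of $D$ over the upper half plane, and so it is oriented. This orientation reverses exactly across the arcs of $\gamma$ in the interior of $S$. Hence $\gamma$ vanishes in $H_1(S,\partial S)$ if and only if $S$ is orientable, that is, if and only if $D$ is dividing.

In the dividing case, identify $S$ with the half of $D$ that gives the long component $L$ degree $+1$ over the base. Let $U$ be the part of this half lying over the upper half plane. Its boundary consists of the interior arcs of $\gamma$ and the real arcs that move in the positive direction. These real arcs are $L$ without the middle arcs of its zigzags, the inner arcs of the coherent ovals, and the outer arcs of the other ovals. Therefore
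\[
\gamma+\partial U=L+\sum_{O\text{ not coherent}}O .
\]
Adding $\partial S$ gives the claim.
\end{proof}

\subsection{Torus or Klein bottle}

\begin{prop}[The parity formula]\label{parity}
The surface $P(\RR)$ is a torus if and only if
\[
n+|A|+w(\gamma+A)\equiv0\pmod2 .
\]
\end{prop}
\begin{proof}
Choose a line subbundle $N\subset W(\RR)$ on which $Q_1$ is negative. It is unique up to homotopy. Then $P(\RR)$ is the unit circle bundle of $\mathrm{Hom}(N,N^\perp)$, so it is orientable if and only if $w_1(W(\RR))+w_1(N)=0$.

The first term is the parity of $\deg W$. It does not depend on $(A,w)$, because $\deg\eta=0$. For $(A,w)=(\emptyset,0)$ we have $P=\FF_n$, whose real part is orientable exactly when $n$ is even. It remains to follow $w_1(N)$ as the data change.

\emph{Dependence on $w$.} When the three points of a fiber are real, $f_z$ has signs $+,-,+$ on them. By \eqref{Q1}, the negative summand belongs to the middle point, except over an imaginary oval, where it belongs to the point on the outer arc. When $\Delta<0$, the summand of the conjugate pair has signature $(1,1)$. So does the rank two summand of the two meeting sheets near a zero of $\Delta$. We can thus choose $N$ supported in a small neighborhood of the curve $\gamma+A$. Twisting the cover by $w$ then changes $w_1(N)$ by $w(\gamma+A)$.

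\emph{Dependence on $A$.} Let $w=0$. We show that adding one oval $O$ to $A$ changes $w_1(N)$. Let $[x_1,x_2]$ be the interval under $O$, and let $\e$ be the sign of $O$. Over a complex neighborhood of this interval, write
\[
f=g\cdot(y^2-h(x)),
\]
where $g=0$ is the third sheet and $y$ is a translate of $z$. The curve $y^2=h$ is an annulus with core $O$. On it $f_z=2yg$, and $\e g$ has a square root $r$ that is positive on $O$.

Before $O$ is added, the real sections of $\eta$ on the annulus are $r(\alpha+\beta y)$, with $\alpha,\beta$ real functions of $x$. Formula \eqref{Q1} gives $Q_1=2\e\alpha\beta$. Hence $r(1-\e y)$ is a negative section along the whole interval. The two halves of the negative cone are distinguished by the sign of $\alpha$, and this section has $\alpha>0$ at both ends.

After $O$ is added, sections change sign across $O$. The real ones are $\chi r(\alpha+\beta y)$, where $\chi$ equals $i$ on one side of $O$ and $-i$ on the other. Now $\chi r(1+\e y)$ is a negative section. For real $x$ just outside $[x_1,x_2]$, we have
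\[
\chi=\pm\frac{y}{\sqrt{-h}} .
\]
The signs at the two ends are opposite, because an orientation of $O$ increases $y$ at one end and decreases it at the other. The new negative section therefore equals $\pm r(\e h+y)/\sqrt{-h}$ there, and its coordinate $\alpha$ has opposite signs at the two ends.

The two bundles are identified over the rest of $\RP^1$, so $w_1(N)$ has changed.
\end{proof}

\subsection{Deformation to the hyperboloid}

\begin{prop}\label{deform}
Suppose that $P(\RR)$ is a torus and $(A,w)\neq(\emptyset,0)$. Then $(P,C)$ deforms, over the base and through nonsingular real pairs, to a curve of bidegree $(4,n)$ in $\PP^1\times\PP^1$.
\end{prop}
\begin{proof}
A smooth real conic bundle over $\PP^1$ with a real point is the projectivization of a real vector bundle. Since $P(\RR)$ is orientable, we may take this bundle to be $\mathcal E=\OO(k)\oplus\OO(-k)$ with $k\ge0$. Then $F$ is a section of
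\[
S^4\mathcal E\otimes\OO(n)=\bigoplus_{j=-2}^{2}\OO(n+2jk).
\]

Suppose that $n<4k$. Then $F$ vanishes on the negative section of $P$. As $C$ is nonsingular, this section consists of simple roots. Locally it has the form $[s]$ with $s^2=1$, where $s$ is unique up to sign. The base is simply connected, so $s$ exists globally and $\widetilde D$ is a trivial cover. Conjugation preserves its two sheets, because the long component is not imaginary. Thus $(A,w)=(\emptyset,0)$, contrary to the hypothesis.

Hence $n\ge4k$, and $H^1(\PP^1,S^4\mathcal E\otimes\OO(n))=0$. For a general real class $\xi\in\mathrm{Ext}^1(\OO(k),\OO(-k))$, the extension $\mathcal E_t$ with class $t\xi$ is trivial for $t\neq0$, while $\mathcal E_0=\mathcal E$. By the vanishing of $H^1$, the section $F$ extends to a real family of sections $F_t$ of $S^4\mathcal E_t\otimes\OO(n)$. For small $t$ their zero sets are nonsingular.
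\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main}}
\emph{Necessity.} Let $C$ be a nonempty vertical curve. It has a real vertical tangent, so after a small perturbation its resolvent $D$ is a trigonal curve. By Lemma \ref{all}, $C$ comes from some data $(A,w)$. By Proposition \ref{picture}, the set $M$ in \eqref{M} is nonempty and $C(\RR)$ has type $\Sc(D,R)$, where $R$ is the set of runs meeting $M$.

Suppose that $(D,R)$ is exceptional, and let $Z$ be the set of coherent ovals. Then $|M|=|R|$ and $A\subset M\subset Z$. The class $w$ equals $1$ on the ovals of $M\setminus A$ and $0$ on the ovals outside $M$. Lemma \ref{gamma} gives
\[
w(\gamma+A)=\sum_{O\in Z\setminus A}w(O)\equiv|M|-|A|\pmod 2 .
\]
So the expression in Proposition \ref{parity} equals $n+|R|$, which is odd. This is impossible on the hyperboloid.

\emph{Sufficiency.} Let $(D,R)$ be nonexceptional, and let $A$ consist of one oval from each run in $R$. We choose the data as follows.
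\begin{itemize}
\item If $|R|\equiv n\pmod 2$, take $w=0$.
\item If $|R|\not\equiv n$ and some run in $R$ has at least two ovals, add a second oval of that run to $A$, and take $w=0$.
\item Otherwise, take $w$ vanishing on the ovals outside $A$, with $w(\gamma+A)=1$.
\end{itemize}
For the last choice we need $\gamma+A$ to lie outside the span of the ovals not in $A$. If $D$ is not dividing, this follows from Lemma \ref{gamma}. If $D$ is dividing, some oval $O\in A$ is not coherent, because $(D,R)$ is not exceptional. The ovals are linearly independent in $H_1(S)$, and by Lemma \ref{gamma} the oval $O$ has coefficient $1$ in $\gamma+A$. So $w$ exists in both cases.

For each of the three choices, $M=A$ and $P(\RR)$ is a torus by Proposition \ref{parity}. Propositions \ref{picture} and \ref{deform} give a curve of bidegree $(4,n)$ of type $\Sc(D,R)$. \qed

\subsection{Proof of Theorem \ref{maximal}}
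We first recall the chains of cubics of \cite{DIK}, in explicit form. In $\FF_1$ take
\[
p=-(x^2+12x+1),\qquad q=\sqrt{101}\,x(x+1).
\]
With $\sigma=(x+1)^2/x$, we have $\Delta=x^3\bigl(4(\sigma+10)^3-2727\sigma\bigr)$. The cubic in $\sigma$ is positive at $0$ and $4$ and negative at $5$. It thus has one negative root and two roots larger than $4$, and $\Delta$ has six simple real zeros. The curve has an oval over an interval containing $1$, and zigzags over intervals containing $0$ and $\infty$. The form $q$ changes sign in each zigzag and at $x=-1$.

Choose signs $\tau_1,\dots,\tau_n$, and numbers $c_i=\pm\sqrt{101}$ with $c_{i+1}\tau_{i+1}=c_i$. Put
\[
p_i=-(x^2+12\tau_ix+1),\qquad q_i=c_i\,x(x+\tau_i).
\]
The extreme coefficients of the polynomials $x^{2i-2}p_i$ match, so they are the truncations of one polynomial of degree $2n$. The same holds for the $x^{3i-3}q_i$, in degree $3n$.

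Let $\nu$ be a convex piecewise linear function on $[0,n]$ whose breaks are exactly the interior integers. Multiply the coefficient of $x^j$ by $t^{2\nu(j/2)}$ in the first polynomial and by $t^{3\nu(j/3)}$ in the second, with $t>0$ small. This is Viro's patchworking \cite{Viro} in the variable $x$. The resulting trigonal curve is a \emph{chain}. On $n$ successive scales of $|x|$ it is, after rescaling, close to the $n$ cubics. Between consecutive scales it is close to $z^3-x^{2i}z=0$.

At each of the $n-1$ junctions, two zigzags combine into two ovals, one over $x>0$ and one over $x<0$. Indeed, the relation $c_{i+1}\tau_{i+1}=c_i$ says that $q$ has the same sign at both ends of each of these two intervals. Denote the junction ovals by $\bullet$ and the ovals of the cubics by $\circ$.

The $i$-th cubic contributes an oval on the half line $\tau_ix>0$ and a change of sign on the other half line. For $i=1$ and $i=n$, this change of sign is cancelled by the one in the remaining zigzag. So the word of the chain is given by \eqref{strings}, and every word of $\mathcal W_n$ occurs, up to the symmetries $x\mapsto-x$ and $z\mapsto-z$.

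\begin{prop}[\cite{DIK}; see also \cite{DS}]\label{DIK}
Every trigonal curve in $\FF_n$ with $3n-2$ ovals is deformation equivalent to a chain of $n$ maximal cubics. In particular, for $n\ge2$ its word belongs to $\mathcal W_n$.
\end{prop}

The type $\Sc(D,R)$ has as many components as $D$ has ovals. So Theorem \ref{main} and Proposition \ref{DIK} show that every maximal vertical curve is on our list.

Conversely, let $D$ be a chain with $n\ge2$. It has the maximal number of components, so it is dividing. Its halves restrict to the halves of each cubic, so its complex orientation restricts to a complex orientation of each cubic. On a zigzag, the middle arc moves in the direction opposite to the other two. The inner arc of a junction oval continues such a middle arc, and hence no junction oval is coherent.

In \eqref{strings} every run contains a junction oval. Therefore no pair $(D,R)$ is exceptional, and Theorem \ref{main} realizes all the types on the list. \qed

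\subsection{Proof of Theorem \ref{winding}}
Suppose that $C$ has four strands. Intersecting with vertical and horizontal lines shows that there are no ovals, that $|j|\le n$, and that $j\equiv n\pmod 2$. Each such class is realized by a small perturbation of
\[
(x_0^2+x_1^2)^{(n-|j|)/2}\ \mathrm{Im}\bigl[(y_0+iy_1)^4(x_0\pm ix_1)^{|j|}\bigr]=0 .
\]

Suppose now that $C$ has two strands. The class of $C(\RR)$ modulo $2$ shows that the strands form one circle if $n$ is odd and two circles if $n$ is even. Intersecting with fibers shows that all ovals are empty. The bounds $l\le3n-3$ and $\alpha+\beta\le3n-4$ are Harnack's inequality.

To construct such curves, it suffices by Propositions \ref{picture}, \ref{parity} and \ref{deform} to find a trigonal curve $D$ with the required ovals, and a class $w$ such that
\begin{equation}\label{need}
w\neq0,\qquad w|_{\partial S}=0,\qquad w(\gamma)\equiv n\pmod2 .
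\end{equation}

Let $n=2k$ be even. The following is the classification of the real parts of the elliptic surfaces $u^2=f(x,z)$, stated in terms of curves.

\begin{prop}[\cite{BM}]\label{BM}
A trigonal curve in $\FF_{2k}$ with $\alpha$ positive and $\beta$ negative ovals exists if and only if the pair of nonnegative integers $(\alpha,\beta)$ is bounded, coordinatewise, by one of the pairs
\[
(k-1+4\lambda,\ 5k-1-4\lambda),\quad0\le\lambda\le k,\qquad\text{or}\qquad(k+4\lambda,\ 5k-4-4\lambda),\quad0\le\lambda<k .
\]
\end{prop}

Together with Proposition \ref{picture}, this gives $\alpha,\beta\le5k-1$. Conversely, every pair allowed in (3) is bounded by an allowed pair with $\alpha+\beta=6k-4$. According to the residue of $\alpha$ modulo $4$, the latter is bounded by a pair of the first or of the second kind. So the required curve $D$ exists.

Since $\chi(S)=3-3n$ and $\partial S$ has $\alpha+\beta+1$ components, the classes vanishing on $\partial S$ form a space of dimension $3n-2-\alpha-\beta\ge2$. Some nonzero class in this space vanishes on $\gamma$, which gives \eqref{need}.

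Let $n$ be odd. By Lemma \ref{gamma}, condition \eqref{need} can be met whenever $D$ is not dividing. Consider the rational curve
\[
x=t^3,\qquad z=(1+t)^{3n}
\]
in $\FF_n$, and let $\omega=e^{2\pi i/3}$. The map $s\mapsto(1+\omega s)/(1+\bar\omega s)$ sends $\RP^1$ bijectively onto the unit circle. So there are $3n-2$ real values $s\neq0,\infty$ for which the conjugate parameters $\omega s$ and $\bar\omega s$ give the same point. This number equals the arithmetic genus. Hence these points are solitary nodes, and there are no other singularities.

The curve has anticanonical degree $3n+6>0$, so by Brusotti's theorem its nodes can be smoothed independently. Given $l\le3n-3$, turn $l$ nodes into ovals and smooth the others without real points. A smoothing of the second kind joins the two halves of the normalization, so the result is not dividing. A further small perturbation makes the zeros of $\Delta$ simple, and gives the required curve $D$. \qed

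\section{Examples}\label{sec:ex}

We describe a word by the cyclic sequence of the lengths of its runs. In Viro's notation, $\langle a\sqcup1\langle b\rangle\rangle$ stands for $a$ empty ovals next to an oval that contains $b$ empty ovals.

\begin{example}[The exceptional case occurs]
For $n=2$, Proposition \ref{BM} gives a trigonal curve with word $+-$. Marking both letters gives two vertical circles, and this type is realized. Marking one letter would give two nested ovals. This is impossible, since a horizontal line meets the curve in at most two points. So condition \eqref{exc} cannot be dropped from Theorem \ref{main}.
\end{example}

\begin{example}[Bidegree $(4,4)$]
The words in $\mathcal W_4$ are $(9,1)$ and $(5,5)$. Marking one run gives
\[
\langle1\langle9\rangle\rangle,\qquad\langle4\sqcup1\langle5\rangle\rangle,\qquad\langle8\sqcup1\langle1\rangle\rangle,
\]
in agreement with \cite{Gudkov}. Marking both runs gives two vertical circles, with the eight remaining ovals divided as $8+0$ or $4+4$.
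\end{example}

\begin{example}[Bidegree $(4,6)$]
Up to symmetry, the words in $\mathcal W_6$ are
\[
(13,1,1,1),\ \ (9,5,1,1),\ \ (7,1,7,1),\ \ (7,5,3,1),\ \ (5,3,5,3),\ \ (5,1,5,5).
\]
A curve consists of ovals exactly when all marked runs have the same sign. Hence there are twelve maximal types consisting of ovals. Four of them are $\langle15-b\sqcup1\langle b\rangle\rangle$ with $b=2,6,10,14$. The other eight are $\langle14-b-b'\sqcup1\langle b\rangle\sqcup1\langle b'\rangle\rangle$, where $(b,b')$ is one of
\[
(1,1),\ (5,1),\ (3,3),\ (9,1),\ (7,3),\ (5,5),\ (13,1),\ (7,7).
\]
In particular, $\langle1\langle11\rangle\sqcup1\langle3\rangle\rangle$ and $\langle1\langle9\rangle\sqcup1\langle5\rangle\rangle$ do not occur. Yet they have the same numbers of outer and inner ovals as $\langle1\langle13\rangle\sqcup1\langle1\rangle\rangle$ and $\langle1\langle7\rangle\sqcup1\langle7\rangle\rangle$, which do.
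\end{example}

\begin{example}[Nonempty ovals]
A word in $\mathcal W_n$ has $n-2$ changes of sign, and in rule (a) each nonempty oval uses at least two of them. So for $n\geq2$ a maximal curve of bidegree $(4,n)$ has at most $\lfloor n/2\rfloor-1$ nonempty ovals. Marking every second run shows that this bound is attained.
\end{example}

\begin{thebibliography}{99}

\bibitem{BM} F. Bihan, F. Mangolte: \emph{Topological types of real regular Jacobian elliptic surfaces}, Geom. Dedicata 127 (2007), 57--73.

\bibitem{BSD} B. J. Birch, H. P. F. Swinnerton-Dyer: \emph{Notes on elliptic curves. I}, J. Reine Angew. Math. 212 (1963), 7--25.

\bibitem{Cassels} J. W. S. Cassels: \emph{Lectures on elliptic curves}, Cambridge University Press, 1991.

\bibitem{DIK} A. Degtyarev, I. Itenberg, V. Kharlamov: \emph{On deformation types of real elliptic surfaces}, Amer. J. Math. 130 (2008), 1561--1627.

\bibitem{DS} A. Degtyarev, N. Salepci: \emph{Products of pairs of Dehn twists and maximal real Lefschetz fibrations}, Nagoya Math. J. 210 (2013), 83--132.

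\bibitem{Gudkov} D. A. Gudkov: \emph{On the topology of algebraic curves on a hyperboloid}, Russian Math. Surveys 34 (1979), no. 6, 27--35.

\bibitem{Matsuoka} S. Matsuoka: \emph{Nonsingular algebraic curves in $\RP^1\times\RP^1$}, Trans. Amer. Math. Soc. 324 (1991), 87--107.

\bibitem{Orevkov} S. Yu. Orevkov: \emph{Riemann existence theorem and construction of real algebraic curves}, Ann. Fac. Sci. Toulouse Math. (6) 12 (2003), 517--531.

\bibitem{OS} S. Yu. Orevkov, E. I. Shustin: \emph{Pseudoholomorphic algebraically unrealizable curves}, Mosc. Math. J. 3 (2003), 1053--1083.

\bibitem{Recillas} S. Recillas: \emph{Jacobians of curves with $g^1_4$'s are the Prym's of trigonal curves}, Bol. Soc. Mat. Mexicana (2) 19 (1974), 9--13.

\bibitem{Viro} O. Ya. Viro: \emph{Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7}, Lecture Notes in Math. 1060, Springer, 1984, 187--200.

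\bibitem{Zvonilov} V. I. Zvonilov: \emph{Complex topological invariants of real algebraic curves on a hyperboloid and on an ellipsoid}, St. Petersburg Math. J. 3 (1992), 1023--1042.

\end{thebibliography}
\end{document}
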